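\documentclass{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bI}{\mathbf I}

\begin{document}

\title{On a Short Proof of the Fredholm Solvability of Nonlocal Elliptic
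Problems in Multidimensional Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurevich and Skubachevskii established the Fredholm solvability, in weighted
spaces, of elliptic equations of order $2m$ with nonlocal conditions whose
support may reach the boundary of a domain in $\mathbb R^n$, $n\ge3$. We give
a short proof of their theorem in its full generality. Local regularizers are
glued by one fixed partition of unity, and the cube of the resulting error is
shown to be compact. The two lemmas which give this also show that the
regularizer obtained is two-sided, so no separate a priori estimate is needed.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let the boundary of a bounded domain $Q\subset\mathbb R^n$ be divided into
smooth pieces $\Gamma_i$. A nonlocal condition on $\Gamma_i$ relates the
derivatives of a solution at a point $x\in\Gamma_i$ to its derivatives at
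certain interior points $\omega_{is}(x)$. The difficult case is that in which
the closures of the sets $\omega_{is}(\Gamma_i)$ reach $\partial Q$. Solutions
may then be singular on the set $\cK_1$ of {\it conjugation points}, where the
pieces meet, and the problem is posed in the weighted spaces of
Kondrat'ev~\cite{Kondr}. The main result of Gurevich and
Skubachevskii~\cite[Theorem~5.1]{GS} is that the operator $\bL$ of such a
problem has the Fredholm property, provided that certain model operators in
plane angles are invertible. Our purpose is to prove this result more simply.

The proof in~\cite[Secs.~4 and~5]{GS} has two separate parts, an a priori
estimate and the construction of a right regularizer. In both parts, the
nonlocal terms are cut at a small distance $\varepsilon$ from $\cK_1$, and the
dependence of the constants on $\varepsilon$ has to be followed. The terms near
$\cK_1$ are treated first. The other terms are then removed by a further
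estimate and by means of a second regularizer with controlled supports.

We show that none of this is necessary. Glue the local regularizers in the
usual way, $\bR_0=\sum\psi_tR_t\varphi_t$, and put $\bT=\bL\bR_0-\bI$. Up to
compact operators,
\begin{enumerate}
\item $\bT$ takes arbitrary right-hand sides to boundary data;
\item $\bT$ takes boundary data to boundary data concentrated on $\cK_1$;
\item $\bT$ annihilates boundary data concentrated on $\cK_1$.
\end{enumerate}
Hence $\bT^3$ is compact. The word ``concentrated'' refers to the set of points
near which an operator fails to be compact. Two short lemmas about this set
give the three assertions, and they also replace the a priori estimate. The
only result of elliptic theory that we take for granted is the Fredholm
property of elliptic problems on smooth compact manifolds.

The plan of the paper is the following. Section~\ref{sec1} describes the
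problem and its model operators. Local regularizers are constructed in
Sec.~\ref{sec2}. Section~\ref{sec3} contains the two lemmas, and
Sec.~\ref{sec4} the main theorem (Theorem~\ref{tMain}). In Sec.~\ref{sec5}, we
deduce the stability of the index under nonlocal perturbations supported away
from $\cK_1$. Problems with a parameter, which are also studied in~\cite{GS},
are not considered here.

Problems of this type go back to Bitsadze and Samarskii~\cite{BS}. Their theory
in weighted spaces was developed by Skubachevskii~\cite{Sk86,Sk90,Sk91};
see~\cite{Sk10,Gur12} for surveys. The scheme consisting of an estimate and a
right regularizer was also used in~\cite{Gur03} for transformations that are
nonlinear near $\cK_1$. A recent approach through $C^*$-algebras~\cite{BNSS}
requires the images of the boundary components to be disjoint or equal, and so
does not cover our situation.

Several ingredients of the proof are borrowed. The observation that errors
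caused by nonlocal terms become compact when iterated is already present
in~\cite[Sec.~5]{GS}, and so are cut-off functions that are constant across the
edge. Lemmas~\ref{lTrace} and~\ref{lModel} are known~\cite{GS,MP,Sk90,Gur01};
we include their proofs. The gluing is that of Simonenko's local
principle~\cite{Sim}; for nonlocal conditions defined by a covering of the
boundary, it is carried out in~\cite{SS}. Calculating with operators modulo
compact ones as if they were functions is close to a construction of
Sadovskii~\cite{Sad}, and the set mentioned above is an elementary analog of
the support of a defect measure~\cite{Ger}. Our contribution is to use this
set in place of the splitting of the nonlocal terms, the small parameter
$\varepsilon$, the second regularizer, and the a priori estimate.

\section{Setting of the Problem}\label{sec1}

\subsection{}
Let $Q\subset\mathbb R^n$, $n\ge3$, be a bounded domain. Its boundary is the
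union of the closures of finitely many disjoint connected smooth hypersurfaces
$\Gamma_i$, which are open in $\partial Q$ and have $Q$ locally on one side. Put
$$
\cK_1=\bigcup_i(\overline{\Gamma_i}\setminus\Gamma_i)
=\partial Q\setminus\bigcup_i\Gamma_i .
$$
For $s=1,\dots,S_i$, let $\omega_{is}$ be a diffeomorphism of a neighborhood of
$\overline{\Gamma_i}$ onto its image, with $\omega_{is}(\Gamma_i)\subset Q$.
Let $\omega_{i0}$ be the identity. The problem is
\begin{align}
Au&=f_0&&\text{in }Q,\label{eqA}\\
\sum_{s=0}^{S_i}(B_{i\mu s}u)\circ\omega_{is}&=f_{i\mu}
&&\text{on }\Gamma_i,\quad\mu=1,\dots,m.\label{eqB}
\end{align}
Here $A$ and $B_{i\mu s}$ are differential operators of orders $2m$ and
$m_{i\mu}\le2m-1$, with complex coefficients in $C^\infty(\mathbb R^n)$.

Taking the unions over all $i$ and all $s\ge1$, we set
$$
\cK'=\bigcup\omega_{is}(\overline{\Gamma_i}\setminus\Gamma_i),\qquad
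\cK=\cK_1\cup\cK'\cup\bigcup\omega_{is}(\cK'\cap\Gamma_i),
$$
and then $\cK_2=\cK\cap\bigcup_i\Gamma_i$ and $\cK_3=\cK\cap Q$. As
in~\cite{GS}, the disjoint sets $\cK_1,\cK_2,\cK_3$ are assumed to be closed
smooth $(n-2)$-dimensional manifolds; the last two may be empty. For $s\ge1$
and $x\in\overline{\Gamma_i}$, the definitions give
\begin{align}
\omega_{is}(x)\in\partial Q\quad&\Longrightarrow\quad
x\in\cK_1\ \text{ and }\ \omega_{is}(x)\in\cK_1\cup\cK_2,\label{eqGeom1}\\
x\in\cK_1\cup\cK_2\quad&\Longrightarrow\quad\omega_{is}(x)\in\cK.\label{eqGeom2}
\end{align}
In particular, for $s\ge1$, the compact set
$$
C_{is}=\{x\in\overline{\Gamma_i}:\ \omega_{is}(x)\in\cK_1\}
$$
lies in $\cK_1$. The relations $x\sim\omega_{is}(x)$, $x\in C_{is}$, generate
an equivalence relation on $\cK_1$. The class of $g\in\cK_1$ is its {\it orbit}
$\cO(g)$. For $g\in\overline Q\setminus\cK_1$, we put $\cO(g)=\{g\}$.

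\begin{condition}\label{c1}
The operator $A$ is properly elliptic on $\overline Q$.
\end{condition}

\begin{condition}\label{c2}
On each $\overline{\Gamma_i}$, the operators $B_{i\mu0}$, $\mu=1,\dots,m$, form
a normal system satisfying the Lopatinskii condition for $A$.
\end{condition}

\begin{condition}[finite orbits]\label{c3}
Every orbit is a finite set.
\end{condition}

\begin{condition}[local structure]\label{c4}
The points $g_j$ of any orbit in $\cK_1$ have disjoint neighborhoods with
smooth coordinates $(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$, centered at
$g_j$, such that
\begin{enumerate}
\item near $g_j$, the domain $Q$ is a dihedral angle
$\Theta_j=\theta_j\times\mathbb R^{n-2}$, where $\theta_j$ is a plane angle,
and each $\Gamma_i$ adjacent to $g_j$ is a side $\Gamma_{ji}$ of $\Theta_j$;
\item if $g_j\in C_{is}$ and $\omega_{is}(g_j)=g_p$, then, in the coordinates at
$g_j$ and $g_p$, the map $\omega_{is}$ has the form
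$(y,z)\mapsto(\cG_{jis}y,z)$ near $g_j$, where $\cG_{jis}$ is a rotation
followed by a homothety.
\end{enumerate}
\end{condition}

\subsection{}
Fix $a\in\mathbb R$ and an integer $l\ge0$, and write $k=l+2m$. The weight is
attached to a set $K$ chosen as follows. This is a condensed form
of~\cite[Condition~4.1]{GS}.

\begin{condition}[consistency]\label{c5}
Either $K=\cK_1$ or $K=\cK_1\cup\cK_2$. If $K\ne\cK$, then $a>k-1$.
\end{condition}

Put $\rho(x)=\min(1,\dist(x,K))$. For an integer $\kappa\ge0$, the space
$H_a^\kappa(Q)$ consists of the functions for which
$$
\|u\|^2_{H_a^\kappa(Q)}=\sum_{|\alpha|\le\kappa}\int_Q
\rho^{2(a-\kappa+|\alpha|)}|D^\alpha u|^2\,dx<\infty,\qquad D=-i\partial .
$$
For a dihedral angle $\Theta$, the space $H_a^\kappa(\Theta)$ is defined by the
same formula with $\rho=|y|$. For a plane angle $\theta$, the space
$E_a^\kappa(\theta)$ is defined by
$$
\|v\|^2_{E_a^\kappa(\theta)}=\sum_{|\alpha|\le\kappa}\int_\theta
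|y|^{2a}\big(|y|^{2(|\alpha|-\kappa)}+1\big)|D^\alpha v|^2\,dy<\infty.
$$
Smooth functions with compact support away from $K$ (or from $\{y=0\}$) are
dense in these spaces. For $\kappa\ge1$, the spaces $H_a^{\kappa-1/2}$ and
$E_a^{\kappa-1/2}$ of traces on $\Gamma_i$ or on a side of an angle carry the
quotient norms.

We record two elementary facts. A smooth function $h$ of the polar angle of $y$
is a multiplier in the spaces on angles, because
$|D^\alpha h|\le c_\alpha|y|^{-|\alpha|}$. The embedding
$H_a^\kappa(Q)\subset H_a^{\kappa-1}(Q)$ is compact: its norm is at most
$\delta$ on the set $\rho<\delta$, and Rellich's theorem applies elsewhere.

\begin{lemma}\label{lTrace}
For $1\le\kappa\le k$ and $s\ge1$, the map
$v\mapsto v\circ\omega_{is}|_{\Gamma_i}$ is bounded from $H_a^\kappa(Q)$ to
$H_a^{\kappa-1/2}(\Gamma_i)$.
\end{lemma}
\begin{proof}
Write $\omega=\omega_{is}$. By a partition of unity, it suffices to construct,
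near each $x\in\overline{\Gamma_i}$, a function with the trace
$v\circ\omega|_{\Gamma_i}$ whose $H_a^\kappa$ norm is controlled by that of $v$.

1. Let $\omega(x)\in\cK_1$. In the coordinates of Condition~\ref{c4}, take
$h\cdot v(\cG_{jis}y,z)$. Here $h$ depends on the polar angle only, equals $1$
on $\Gamma_{ji}$, and is supported in a narrow angle about $\Gamma_{ji}$ which
$\cG_{jis}$ maps into $\Theta_p$.

2. Let $\omega(x)\notin\cK_1$. If $\omega(x)\in\cK_2$, flatten $\partial Q$ and
$\cK_2$ and extend $v$ across the boundary by the usual higher-order
reflection. This is bounded in our norm, since the reflections change the
distance to $\cK_2$ by bounded factors. Thus $v$ is defined in a full
neighborhood of $\omega(x)$, and we take $v\circ\omega$. It remains to compare
the weights.

If $x\notin K$, then $\omega(x)\in Q$, and there is no weight at either point.
If $x,\omega(x)\in K$, then $x\in\cK_1$ and $\omega(x)\in\cK_2$.
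By~\eqref{eqGeom2}, $\omega$ maps a neighborhood of $x$ in $\cK_1$ into
$\cK_2$, and hence onto a neighborhood of $\omega(x)$ in $\cK_2$. So
$\rho\circ\omega$ and $\rho$ are comparable near $x$. Finally, if $x\in K$ and
$\omega(x)\notin K$, then $K\ne\cK$ by~\eqref{eqGeom2}, and $a>\kappa-1$.
Repeated use of Hardy's inequality
$$
\big\||y|^bw\big\|_{L_2}\le(b+1)^{-1}\big\||y|^{b+1}\nabla w\big\|_{L_2},
\qquad b>-1,
$$
for compactly supported $w$ shows that the Sobolev space $W^\kappa$ is
continuously embedded in $H_a^\kappa$ near $x$.
\end{proof}

By this lemma, problem~\eqref{eqA}, \eqref{eqB} defines a bounded operator
$$
\bL:X\to Y,\qquad X=H_a^k(Q),\qquad
Y=H_a^l(Q)\times\prod_{i,\mu}H_a^{k-m_{i\mu}-1/2}(\Gamma_i).
$$
Let $\Pi\{f_0,f_{i\mu}\}=f_0$, so that $\Pi\bL=A$. We write
$$
\bL=\bL^0+\bN,\qquad \bL^0u=\{Au,\,B_{i\mu0}u|_{\Gamma_i}\},\qquad
\bN=\sum_i\sum_{s\ge1}\bN_{is},
$$
where $\bN_{is}$ collects the terms of~\eqref{eqB} containing $\omega_{is}$.

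From now on, $P\equiv P'$ means that the operator $P-P'$ is compact, and smooth
functions are identified with the operators of multiplication by them.
Leibniz' formula and the compact embedding above give, for
$\varphi\in C^\infty(\mathbb R^n)$,
\begin{equation}\label{eqComm}
A\varphi\equiv\varphi A,\qquad \bL^0\varphi\equiv\varphi\bL^0,\qquad
\bN_{is}\varphi\equiv(\varphi\circ\omega_{is})\bN_{is}.
\end{equation}

\subsection{}
Let $g\in\cK_1$ and $\cO(g)=\{g_j\}$. Write the problem in the coordinates of
Condition~\ref{c4}. Near $g_j$, keep only the terms of~\eqref{eqB} for which
$\omega_{is}(g_j)$ is a point $g_p$ of the orbit, $p=p(j,i,s)$; the terms with
$s=0$ are among them. Replace each differential operator by its principal part
frozen at the origin. The result is the {\it model operator}
$$
\cL_gv=\Big\{A_j(D_y,D_z)v_j,\ \ \sum_s
\big(B_{ji\mu s}(D_y,D_z)v_p\big)(\cG_{jis}y,z)\big|_{\Gamma_{ji}}\Big\},
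$$
where $\cG_{ji0}$ is the identity. It acts boundedly between the spaces
\begin{equation}\label{eqModelSpaces}
\prod_jH_a^k(\Theta_j)\to\prod_jH_a^l(\Theta_j)\times
\prod_{j,i,\mu}H_a^{k-m_{i\mu}-1/2}(\Gamma_{ji}).
\end{equation}

For $g\in K\cap\cK_2$, choose coordinates in which $Q$ is a half-space and
$\cK_2=\{y=0\}$. Regard the half-space as an angle of opening $\pi$, and define
$\cL_g$ in the same way, keeping only the terms with $s=0$. Since functions of
the polar angle are multipliers, the trace space on $\Gamma_i$ is, near $g$,
the product of the trace spaces on the two sides of this angle.

In both cases, substitute a vector $\sigma$ of the unit sphere
$S^{n-3}\subset\mathbb R^{n-2}$ for $D_z$. This gives an operator
$\cL_g(\sigma)$ in the plane angles $\theta_j$. It acts between the spaces
obtained from~\eqref{eqModelSpaces} by writing $E_a$ for $H_a$.

\begin{condition}[invertibility]\label{c6}
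The operator $\cL_g(\sigma)$ is bijective for all $g\in K$ and
$\sigma\in S^{n-3}$.
\end{condition}

\begin{remark}\label{rHyp}
In~\cite[Theorem~5.1]{GS}, the kernel and the cokernel of $\cL_g(\sigma)$ are
assumed to be trivial, and an associated operator pencil is assumed to have no
eigenvalues on the line $\operatorname{Im}\lambda=a+1-k$. The latter assumption
ensures that the range of $\cL_g(\sigma)$ is closed
(\cite[Theorem~9.1]{Gur01}; see~\cite{NP} for $g\in\cK_2$). Thus the hypotheses
of that theorem imply Conditions~\ref{c1}--\ref{c6}. We shall not need the
pencil.
\end{remark}

Conditions~\ref{c1}--\ref{c6} are assumed throughout the rest of the paper.

\section{Model Problems and Local Regularizers}\label{sec2}

\subsection{}
We first pass from plane angles to dihedral angles.

\begin{lemma}\label{lModel}
For each $g\in K$, the operator $\cL_g$ is an isomorphism.
\end{lemma}
\begin{proof}
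Let $\tilde v(y,\eta)$ be the Fourier transform of $v$ in $z$, and put
$$
(\Phi_\kappa v)(y,\eta)=|\eta|^{\kappa-a-1}\,\tilde v(y/|\eta|,\eta).
$$
By Plancherel's theorem and a dilation in $y$, the quantity
$\|v\|^2_{H_a^\kappa(\Theta)}$ is equivalent to
$$
\int_{\mathbb R^{n-2}}\sum_{|\alpha|+t\le\kappa}\int_\theta
|y|^{2(a-\kappa+|\alpha|+t)}\,|D_y^\alpha\Phi_\kappa v|^2\,dy\,d\eta .
$$
Summing over the integers $t\ge0$, we see that $\Phi_\kappa$ is an isomorphism
of $H_a^\kappa(\Theta)$ onto $L_2(\mathbb R^{n-2};E_a^\kappa(\theta))$. It
commutes with restriction to a side, so it induces an isomorphism of
$H_a^{\kappa-1/2}$ onto $L_2(\mathbb R^{n-2};E_a^{\kappa-1/2})$. It also
commutes with the substitutions $y\mapsto\cG_{jis}y$. If $P$ is a homogeneous
operator of order $d$ with constant coefficients, then
$$
\Phi_{k-d}\,P(D_y,D_z)=P(D_y,\eta/|\eta|)\,\Phi_k .
$$
Hence these isomorphisms turn $\cL_g$ into multiplication by
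$\cL_g(\eta/|\eta|)$. The function $\cL_g(\sigma)$ is norm continuous and
invertible on the compact set $S^{n-3}$. Its inverse is therefore continuous
and bounded, and multiplication by this inverse inverts $\cL_g$.
\end{proof}

\subsection{}
Outside $K$, we use the following classical theorem~\cite[Secs.~19.2
and~20.1]{Hor}. {\it On a compact smooth manifold with smooth, possibly empty,
boundary, let a properly elliptic operator of order $2m$ and $m$ boundary
operators of orders $m_\mu<2m$ have smooth coefficients and satisfy the
Lopatinskii condition. Then they define a Fredholm operator from $W^{l+2m}$ to
$W^l\times\prod_\mu W^{l+2m-m_\mu-1/2}$.}

Put $\bL_g=\bL$ for $g\in\cK_1$ and $\bL_g=\bL^0$ for
$g\in\overline Q\setminus\cK_1$.

\begin{lemma}\label{lLocal}
For each $g\in\overline Q$, there are a neighborhood $U_g$ of $\cO(g)$ and a
bounded operator $R_g:Y\to X$ such that, for all $\psi\in C_0^\infty(U_g)$,
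\begin{equation}\label{eqLocal}
R_g\bL_g\psi\equiv\psi,\qquad \psi\bL_gR_g\equiv\psi,\qquad
AR_g\psi\equiv\psi\Pi .
\end{equation}
If $g\notin\cK_1$, then $U_g\cap\cK_1=\varnothing$. If $g\in\cK_1$, then all
the functions $R_gf$ vanish in a fixed neighborhood of $\cK_2$.
\end{lemma}
\begin{proof}
1. We construct an auxiliary Fredholm operator $\cM$ by freezing coefficients.
Take $\zeta\in C_0^\infty(\mathbb R^n)$ equal to $1$ near the origin, and set
$\zeta_\delta(x)=\zeta(x/\delta)$. For a differential operator $P$ of order $d$
written in local coordinates, let $P_0$ be its principal part frozen at the
origin, and let $P_\delta=P_0+\zeta_\delta(P-P_0)$.

If $g\in K$, let $\cM$ be $\cL_g$ with every $P_0$ replaced by $P_\delta$. Each
term $bD^\beta$ of $P-P_0$ has $b(0)=0$ or $|\beta|<d$. In either case,
$$
|y|^{|\alpha|+d-|\beta|}\,|D^\alpha(\zeta_\delta b)|\le c_\alpha\delta .
$$
Hence $P_\delta-P_0:H_a^k\to H_a^{k-d}$ has norm $O(\delta)$, and $\cM$ is
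invertible for small $\delta$ by Lemma~\ref{lModel}.

If $g\notin K$, our spaces are Sobolev spaces near $g$. For $g\in Q$, let $\cM$
be $A_\delta$ on the torus $\mathbb T^n$. For $g\in\Gamma_i$, flatten the
boundary and let $\cM$ be the problem for $A_\delta$ on
$\mathbb T^{n-1}\times[0,1]$, with the boundary operators $(B_{i\mu0})_\delta$
at both ends. The frozen problem satisfies the Lopatinskii condition at both
ends, because the reflection $x\mapsto-x$ changes each $P_0$ at most by a sign.
Ellipticity and the Lopatinskii condition persist under small changes of the
leading coefficients. So $\cM$ is a Fredholm operator for small $\delta$ by the
classical theorem.

2. Fix such a $\delta$, and identify functions supported near $\cO(g)$ with
their coordinate representations. We claim that $\cO(g)$ has a neighborhood $V$
such that
\begin{equation}\label{eqLM}
\bL_gu=\cM u\qquad\text{if}\quad\supp u\subset V.
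\end{equation}
This is clear for $g\notin\cK_1$, and we then take $V$ disjoint from $\cK_1$.
Let $g\in\cK_1$. By the definition of an orbit, a point of
$\overline{\Gamma_i}$ that $\omega_{is}$ maps into $\cO(g)$ is itself one of
the points $g_j\in\cO(g)$. Since $\overline{\Gamma_i}$ is compact, the points
mapped into $V$ are as close to these $g_j$ as we wish when $V$ is small, and
there $\omega_{is}$ has the form given in Condition~\ref{c4}. Thus the nonzero
terms of $\bL u$ are exactly those of $\cM u$. In this case we take $V$
disjoint from $\cK_2$.

3. Let $\cR$ be an inverse of $\cM$ modulo compact operators. Take
$\chi\in C_0^\infty(V)$ equal to $1$ near $\cO(g)$, and put $R_g=\chi\cR\chi$.
Choose $U_g$ so small that $\chi=1$ on $U_g$ and on its images under the
finitely many maps $(y,z)\mapsto(\cG_{jis}^{\pm1}y,z)$. Then
$\chi\cM\psi=\cM\psi$ and $\psi\cM\chi=\psi\cM$ for $\psi\in C_0^\infty(U_g)$.
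By~\eqref{eqLM},
$$
R_g\bL_g\psi=\chi\cR\cM\psi\equiv\psi,\qquad
\psi\bL_gR_g=\psi\cM\cR\chi\equiv\psi .
$$
The interior component $\Pi\cM$ of $\cM$ is a differential operator and
commutes with $\chi$ modulo compact operators. Therefore
$AR_g\psi=\Pi\cM\chi\cR\psi\equiv\chi\Pi\cM\cR\psi\equiv\psi\Pi$.
\end{proof}

\subsection{}
A function $\psi\in C^\infty(\mathbb R^n)$ is called {\it invariant} if
$\psi\circ\omega_{is}=\psi$ near $C_{is}$ for all $i$ and all $s\ge1$.

\begin{lemma}\label{lCut}
For each $g\in\cK_1$, there is an invariant function $\psi\in C_0^\infty(U_g)$
equal to $1$ near $\cO(g)$.
\end{lemma}
\begin{proof}
In the coordinates at each point of $\cO(g)$, put
$\psi=\zeta_1(y/\delta)\zeta_2(z/\delta)$, where $\zeta_1,\zeta_2\in C_0^\infty$
equal $1$ near the origin. Extend $\psi$ by zero. Let $W$ be an open
neighborhood of $C_{is}\cap\cO(g)$ in which $\omega_{is}$ has the form given in
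Condition~\ref{c4}. The points of $C_{is}\cap W$ have $y=0$, so near them both
$\psi$ and $\psi\circ\omega_{is}$ equal $\zeta_2(z/\delta)$. The compact set
$C_{is}\setminus W$ and its image under $\omega_{is}$ do not meet $\cO(g)$. For
small $\delta$, both functions therefore vanish near $C_{is}\setminus W$.
\end{proof}

\section{Localization of Noncompactness}\label{sec3}

\subsection{}
In this section, $u$ stands for a bounded operator from an arbitrary Hilbert
space to $X$ or $Y$. It is convenient to think of it as a function.

\begin{definition}
The set $\Sigma(u)$ consists of the points $x\in\overline Q$ such that
$\varphi u$ is not compact for any smooth function $\varphi$ equal to $1$ near
$x$.
\end{definition}

This set is closed and does not change if a compact operator is added to $u$.
Also, $\Sigma(u+v)\subset\Sigma(u)\cup\Sigma(v)$. A partition of unity shows
that
\begin{equation}\label{eqS1}
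\varphi u\equiv0\qquad\text{if}\quad\supp\varphi\cap\Sigma(u)=\varnothing .
\end{equation}
In particular, $u$ is compact if $\Sigma(u)$ is empty. For $u$ with values in
$X$, the last relation in~\eqref{eqComm} gives
\begin{equation}\label{eqS2}
\Sigma(\bN_{is}u)\subset
\{x\in\overline{\Gamma_i}:\ \omega_{is}(x)\in\Sigma(u)\}.
\end{equation}
Indeed, if $\varphi=1$ near $\omega_{is}(x)$ and $\varphi u\equiv0$, then
$\varphi\circ\omega_{is}=1$ near $x$ and
$(\varphi\circ\omega_{is})\bN_{is}u\equiv0$.

\subsection{}
In the next two lemmas, $u$ has values in $X$.

\begin{lemma}\label{lSupp}
If $Au\equiv0$, then
$$
\Sigma(u)\subset\partial Q,\qquad \Sigma(\bN u)\subset\cK_1,\qquad
\Sigma(u)\subset\Sigma(\bL u)\cup\cK_1 .
$$
\end{lemma}
\begin{proof}
For $g\in\overline Q\setminus\cK_1$ and $\psi\in C_0^\infty(U_g)$, we have
$\psi u\equiv R_g\bL^0\psi u\equiv R_g\psi\bL^0u$ by~\eqref{eqLocal}
and~\eqref{eqComm}. Hence
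\begin{equation}\label{eqS3}
\Sigma(u)\subset\Sigma(\bL^0u)\cup\cK_1 .
\end{equation}
Only the boundary components of $\bL^0u$ can be noncompact, so~\eqref{eqS3}
gives the first inclusion. The second follows from the first, \eqref{eqS2},
and~\eqref{eqGeom1}. The third follows from the second and~\eqref{eqS3}, since
$\bL^0u=\bL u-\bN u$.
\end{proof}

\begin{lemma}\label{lComm}
If $\Sigma(u)\subset\partial Q\setminus\cK_2$ and $\psi$ is invariant, then
$\bL\psi u\equiv\psi\bL u$.
\end{lemma}
\begin{proof}
By~\eqref{eqComm},
$$
\bL\psi u-\psi\bL u\equiv\sum_i\sum_{s\ge1}(\psi\circ\omega_{is}-\psi)\bN_{is}u .
$$
We have $\Sigma(\bN_{is}u)\subset C_{is}$ by~\eqref{eqS2} and~\eqref{eqGeom1},
and $\psi\circ\omega_{is}-\psi$ vanishes near $C_{is}$. Each term is thus
compact by~\eqref{eqS1}.
\end{proof}

\section{The Fredholm Property}\label{sec4}

\subsection{}
By Remark~\ref{rHyp}, the following statement contains~\cite[Theorem~5.1]{GS}.

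\begin{theorem}\label{tMain}
Under Conditions~$\ref{c1}$--$\ref{c6}$, the operator $\bL:X\to Y$ of
problem~\eqref{eqA}, \eqref{eqB} has the Fredholm property: its kernel is
finite-dimensional, and its range is closed and has finite codimension.
\end{theorem}

For each $g\in\overline Q$, choose $\psi_g\in C_0^\infty(U_g)$ equal to $1$
near $g$. For $g\in\cK_1$, take it invariant (Lemma~\ref{lCut}). The interiors
of finitely many sets $\{\psi_{g^t}=1\}$ cover $\overline Q$. Let
$\{\varphi_t\}$ be a smooth partition of unity on $\overline Q$ subordinate to
this covering. Write $\psi_t=\psi_{g^t}$ and $R_t=R_{g^t}$, and set
$$
\bR_0=\sum_t\psi_tR_t\varphi_t,\qquad \bT=\bL\bR_0-\bI .
$$

\begin{theorem}\label{tReg}
\begin{enumerate}
\item The operator $\bT^3$ is compact.
\item If $u$ is a bounded operator with values in $X$ and $\bL u$ is compact,
then $u$ is compact.
\end{enumerate}
\end{theorem}

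\begin{proof}[Proof of Theorem~$\ref{tMain}$]
Put $\bR=\bR_0(\bI-\bT+\bT^2)$. By the first assertion of Theorem~\ref{tReg},
$\bL\bR=\bI+\bT^3\equiv\bI$. Then $\bL(\bR\bL-\bI)\equiv0$, and the second
assertion gives $\bR\bL\equiv\bI$. An operator invertible modulo compact
operators has the Fredholm property by Atkinson's theorem.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~$\ref{tReg}$]
1. By~\eqref{eqLocal}, $\psi_t\bL_{g^t}R_t\varphi_t\equiv\varphi_t$. Since
$\bL^0\psi_t\equiv\psi_t\bL^0$ and $\sum\varphi_t=1$, it follows that
\begin{equation}\label{eqT}
\bT\equiv\sum_{g^t\in\cK_1}(\bL\psi_t-\psi_t\bL)R_t\varphi_t
+\sum_{g^t\notin\cK_1}\bN\psi_tR_t\varphi_t .
\end{equation}
As $A\psi_t\equiv\psi_tA$ and $\Pi\bN=0$, we obtain $\Pi\bT\equiv0$.

2. Let $f$ be a bounded operator with values in $Y$ such that $\Pi f\equiv0$,
and put $u_t=R_t\varphi_tf$. By~\eqref{eqLocal}, $Au_t\equiv0$. Hence
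$\Sigma(u_t)\subset\partial Q$ by Lemma~\ref{lSupp}. If $g^t\in\cK_1$, then
also $\Sigma(u_t)\cap\cK_2=\varnothing$ by Lemma~\ref{lLocal}, so
$(\bL\psi_t-\psi_t\bL)u_t\equiv0$ by Lemma~\ref{lComm}. Thus~\eqref{eqT} gives
\begin{equation}\label{eqTf}
\bT f\equiv\sum_{g^t\notin\cK_1}\bN\psi_tR_t\varphi_tf .
\end{equation}
Since $A\psi_tu_t\equiv0$, Lemma~\ref{lSupp} now yields
$\Sigma(\bT f)\subset\cK_1$. Taking $f=\bT$, we find that
$\Sigma(\bT^2)\subset\cK_1$.

3. Take $f=\bT^2$ in~\eqref{eqTf}. For $g^t\notin\cK_1$, the support of
$\varphi_t$ does not meet $\cK_1$, so $\varphi_t\bT^2\equiv0$ by~\eqref{eqS1}.
Therefore $\bT^3\equiv0$, which is the first assertion.

4. Let $\bL u\equiv0$. Then $Au\equiv0$, and $\Sigma(u)\subset\cK_1$ by
Lemma~\ref{lSupp}. For each $g\in\cK_1$, relation~\eqref{eqLocal} and
Lemma~\ref{lComm} give
$$
\psi_gu\equiv R_g\bL\psi_gu\equiv R_g\psi_g\bL u\equiv0 .
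$$
Hence $\Sigma(u)$ is empty, and $u$ is compact.
\end{proof}

\begin{remark}
The a priori estimate~\cite[Theorem~4.1]{GS},
$$
\|v\|_X\le c\big(\|\bL v\|_Y+\|v\|_{H_a^{k-1}(Q)}\big),\qquad v\in X,
$$
is now a consequence. Indeed, $v=\bR\bL v+Cv$ with $C$ compact. A bounded
sequence in $X$ that tends to zero in $H_a^{k-1}(Q)$ tends to zero weakly in
$X$. Hence $\|Cv\|_X\le\frac12\|v\|_X+c\|v\|_{H_a^{k-1}(Q)}$ for some $c$.
\end{remark}

\section{Perturbations and the Index}\label{sec5}

Lemma~\ref{lSupp} also applies to abstract nonlocal terms supported away from
the conjugation points. The assumptions below hold, in particular, for the
terms described in~\cite[Condition~6.2]{GS}.

\begin{theorem}\label{tPert}
Let $\bP:X\to Y$ be a bounded operator with $\Pi\bP=0$. Suppose that there is a
compact set $F\supset\cK_1$ with the following properties:
\begin{enumerate}
\item $\bP\xi\equiv0$ for some smooth function $\xi$ equal to $1$ near $F$;
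\item for each smooth function $\zeta$ vanishing near $F$, there is
$\chi\in C_0^\infty(Q)$ such that $\zeta\bP\equiv\zeta\bP\chi$.
\end{enumerate}
Then $\bL+\bP$ has the Fredholm property and $\ind(\bL+\bP)=\ind\bL$.
\end{theorem}
\begin{proof}
Put $u=\bR\bP:X\to X$. Then $\bL u\equiv\bP$ and $Au\equiv0$, so
$\Sigma(u)\subset\partial Q$ by Lemma~\ref{lSupp}. By the second property
and~\eqref{eqS1}, $\Sigma(\bP u)\subset F$. Since $Au^2\equiv0$ and
$\bL u^2\equiv\bP u$, Lemma~\ref{lSupp} gives $\Sigma(u^2)\subset F$. By the
first property, $u^3\equiv\bR\bP\xi u^2\equiv0$. Hence $\bI+\tau u$ has the
regularizer $\bI-\tau u+\tau^2u^2$ for every $\tau\in[0,1]$, and its index is
zero by homotopy. It remains to note that $\bL+\bP\equiv\bL(\bI+u)$.
\end{proof}

In particular, we recover~\cite[Corollary~5.1]{GS}.

\begin{corollary}
Let $\xi_0$ be a smooth function equal to $1$ near $\cK_1$. Then
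$\bL^0+\bN\xi_0$ has the Fredholm property, and its index equals $\ind\bL$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{tPert} with $\bP=-\bN(1-\xi_0)$ and $F=\cK_1$. Take $\xi$
supported in $\{\xi_0=1\}$. Given $\zeta$, take $\chi=1$ near the sets
$\omega_{is}(\overline{\Gamma_i}\cap\supp\zeta)$, $s\ge1$, which are compact
subsets of $Q$.
\end{proof}

\end{document}
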